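\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Guth}{Guth's Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sys}{\operatorname{sys}}

\title[Balls in Universal Covers of Graphs]{Guth's Question on the Growth of Balls \\ in Universal Covers of Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guth asked whether a metric graph that is short compared with its first Betti number must have, in its universal cover, balls of every radius that are as large as those of the unit trivalent tree. We show that it must, under the optimal hypothesis on the length. We also decide whether one center can serve all radii. This is possible when the first Betti number is $2$, and can fail for every larger Betti number. However, one center always serves all integer radii, and it serves the remaining radii after they are increased by $1/6$. As an application, we remove the lower order terms from the Bollob\'as--Szemer\'edi systolic inequality.
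\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Question and Main Theorem}

Let $\Gamma$ be a compact connected metric graph with first Betti number $b \geq 2$ and total length $\ell(\Gamma)$. For $x \in \Gamma$ and $R \geq 0$, write $V_\Gamma(x,R)$ for the total length of the ball of radius $R$ about a lift of $x$ to the universal cover of $\Gamma$.

The model for comparison is a trivalent graph whose $3b-3$ edges all have the same length $\lambda > 0$. In its universal cover, a ball of radius $R$ about a vertex has length
\begin{equation} \label{Eq: Model}
\VV_\lambda(R) = 3R + \sum_{j \geq 1} 3 \cdot 2^{j-1} (R - j\lambda)_+,
\end{equation}
where $t_+ = \max(t,0)$. No other center gives a longer ball (Remark~\ref{Rem: Centers}). In his work on volumes of balls in Riemannian manifolds, Guth raised the following problem, in which the trivalent tree plays the part of hyperbolic space.

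\begin{Guth}[\cite{Guth}; see also \cite{Karam15}]
Is there a constant $c > 0$, independent of $b$, such that $\ell(\Gamma) \leq c\,(3b-3)$ implies
\[
\sup_{x \in \Gamma} V_\Gamma(x,R) \geq \VV_1(R) \qquad \text{for all } R \geq 0 \, ?
\]
\end{Guth}

The question has a stronger form, in which the center $x$ must be chosen before the radius. We answer both forms.

\begin{thm} \label{Thm: Imprecise}
Guth's Question has an affirmative answer with $c = 1$, and no larger constant works. If the center is required to be independent of $R$, then $c = 15/17$ works and $c = 1$ does not.
\end{thm}

\subsection{Precise Statements and Earlier Work}

Call $\Gamma$ \textbf{$\lambda$-short} if $\ell(\Gamma) \leq \lambda(3b-3)$. We write $\val(p)$ for the valence of a point $p$. A \textbf{leaf} is a point of valence~$1$.

\begin{thm} \label{Thm: Main}
Let $\Gamma$ be $\lambda$-short. For every $R \geq 0$ there is a point $x \in \Gamma$ with $V_\Gamma(x,R) \geq \VV_\lambda(R)$. If $\Gamma$ has no leaves, then in fact
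\begin{equation} \label{Eq: Average}
\frac{1}{2b-2} \sum_{p \in \Gamma} \left( \val(p) - 2 \right) V_\Gamma(p,R) \geq \VV_\lambda(R).
\end{equation}
If $R$ is a positive integer multiple of $\lambda$, then $V_\Gamma(x,R) > \VV_\lambda(R)$ for some $x$, unless $\Gamma$ is a trivalent graph with all edges of length $\lambda$.
\end{thm}

The next two results describe what can be done with a fixed center.

\begin{thm} \label{Thm: One Center}
Every $\lambda$-short graph $\Gamma$ has a point $x$ with all of the following properties.
\begin{enumerate}
\item[(a)] $V_\Gamma(x,R) \geq \VV_\lambda(R)$ whenever $R \leq 2\lambda$ or $R$ is an integer multiple of $\lambda$.
\item[(b)] $V_\Gamma(x,R + \lambda/6) \geq \VV_\lambda(R)$ for all $R \geq 0$.
\item[(c)] $V_\Gamma(x,R) \geq \VV_{17\lambda/15}(R)$ for all $R \geq 0$.
\item[(d)] $V_\Gamma(x,R) \geq \frac{15}{17}\, \VV_\lambda(R)$ for all $R \geq 0$.
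\end{enumerate}
\end{thm}

\begin{thm} \label{Thm: Dichotomy}
Fix $b \geq 2$ and $\lambda > 0$. Consider the assertion that every $\lambda$-short graph with first Betti number $b$ has a point $x$ satisfying $V_\Gamma(x,R) \geq \VV_\lambda(R)$ for all $R \geq 0$. It is true for $b = 2$ and false for every $b \geq 3$.
\end{thm}

Thus some loss in parts (b)--(d) of Theorem~\ref{Thm: One Center} is unavoidable. We have not determined the best constants in those three parts.

The \textbf{systole} $\sys(\Gamma)$ is the length of a shortest cycle of $\Gamma$. Theorem~\ref{Thm: Main} extends the Moore bound for cubic graphs to all metric graphs.

\begin{cor} \label{Cor: Systole}
Write $b = 2^k(1+s)$ with $k$ an integer and $0 \leq s < 1$. Then
\[
\sys(\Gamma) \leq \frac{2(k+s)}{3(b-1)}\, \ell(\Gamma) \leq \frac{2 \log_2 b}{3(b-1)}\, \ell(\Gamma).
\]
The first inequality is sharp for $b = 2, 3, 4, 6, 8, 16$, and $64$.
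\end{cor}

The closest earlier results are the following.

\begin{enumerate}
\item (Kapovich--Nagnibeda \cite{KN}, Lim \cite{Lim}) The volume entropy of a $\lambda$-short graph satisfies
\[
\lim_{R \to \infty} \frac{\log V_\Gamma(x,R)}{R} \geq \frac{\log 2}{\lambda}.
\]
This is the limit of Theorem~\ref{Thm: One Center}(a) as $R \to \infty$.

\item (Karam, \cite{Karam15}) If $\Gamma$ is $\lambda$-short with $\lambda < 1/3$, then some vertex $x$ satisfies
\[
V_\Gamma(x,R) \geq (1 - 3\lambda)\, \VV_1(R) \qquad \text{for all } R \geq 0.
\]

\item (Karam, \cite{Karam26}) In a further study of the problem, the sharp comparison with $\VV_\lambda$ is proposed as Conjecture~D. It is shown there that the threshold $\lambda \leq 1$ would be optimal, and that non-equilateral theta graphs can give equality at a positive radius. Theorem~\ref{Thm: Main} proves the sharp comparison when the center may depend on the radius. Theorem~\ref{Thm: Dichotomy} decides it when the center may not.

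\item (Bollob\'as--Szemer\'edi, \cite{BS}) For $b \geq 3$,
\[
\sys(\Gamma) \leq \frac{2 \left( \log_2 (b-1) + \log_2 \log_2 (b-1) + 4 \right)}{3(b-1)}\, \ell(\Gamma).
\]
\end{enumerate}

\subsection{Idea of the Proof}

In \S\ref{Sec: Cubic} we replace $\Gamma$ by a cubic graph in which some edges have length zero. Splitting vertices in this way is a standard method for proving inequalities on metric graphs; see for example \cite[\S5.2]{Faber}. On a cubic graph, the length of a ball is a sum of terms $(R - \ell(P))_+$ over non-backtracking paths $P$, all with positive sign. Keeping the paths with at most $k$ edges gives a lower bound that is affine in the edge lengths. It differs from the $k$th linear piece of $\VV_\lambda$ by an error term $Q_k(v)$, which depends on the center $v$.

In \S\ref{Sec: Average} we show that $Q_k$ has mean zero, which gives Theorem~\ref{Thm: Main}. This step uses the invariance of the uniform measure on oriented edges under the non-backtracking walk, as in the proof by Alon, Hoory, and Linial of the Moore bound for irregular graphs \cite{AHL}.

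To fix the center we must control all of the $Q_k$ at one vertex. In \S\ref{Sec: Center} we solve a discrete Poisson equation and express $Q_k + Q_{k-1}$ through the sums of the solution over spheres. At a minimum of the solution, $Q_k + Q_{k-1} \leq 0$ for every $k$. The individual terms behave less well. In \S\ref{Sec: Dichotomy} we use an adjacency eigenvalue between $-3$ and $-2$ to give $Q_1$ and $Q_2$ opposite signs at every vertex.

\section{Cubic Models and the Length of a Ball}
\label{Sec: Cubic}

\subsection{Reduction to Cubic Graphs}

All metric graphs have finitely many edges, and loops and multiple edges are allowed. Deleting edges that end in leaves, for as long as there are any, produces the \textbf{core} $\Gamma_0$ of $\Gamma$. The core is a deformation retract of $\Gamma$, so it has the same Betti number, and its universal cover is a subtree of that of $\Gamma$. Hence
\begin{equation} \label{Eq: Core}
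V_\Gamma(x,R) \geq V_{\Gamma_0}(x,R), \qquad x \in \Gamma_0.
\end{equation}

A \textbf{cubic model} of $\Gamma_0$ is a connected $3$-regular multigraph $G$ with a function $\ell: E(G) \to \RR_{\geq 0}$ such that
\begin{itemize}
\item the edges of length zero form a forest, and
\item contracting these edges, and giving every other edge $e$ the length $\ell(e)$, yields $\Gamma_0$.
\end{itemize}
Such a graph has first Betti number $b$, so it has $2b-2$ vertices and $3b-3$ edges.

\begin{lem} \label{Lem: Model}
The core has a cubic model in which exactly $\val(p) - 2$ vertices lie over each point $p \in \Gamma_0$.
\end{lem}

\begin{proof}
Since $b \geq 2$, the core has points of valence at least $3$. Take these as vertices. Replace each vertex of valence $\nu \geq 4$ by a path on $\nu - 2$ vertices whose edges have length zero. Attach two of the original $\nu$ edge ends to each end of this path, and one to each of its interior vertices.
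\end{proof}

Fix such a model, and use the same letter for a vertex of $G$ and its image in $\Gamma_0$. Put
\[
\lambda_0 = \frac{\ell(\Gamma_0)}{3b-3}, \qquad \delta(e) = \ell(e) - \lambda_0 .
\]
Then $\sum_e \delta(e) = 0$. If $\Gamma$ is $\lambda$-short, then $\lambda_0 \leq \lambda$.

\subsection{A Formula for the Length of a Ball}

Every edge of $G$, including a loop, gives two oriented edges $e$ and $\bar{e}$. Three oriented edges leave each vertex. A \textbf{path} is a sequence $P = (e_1, \ldots, e_j)$ of oriented edges in which $e_{i+1}$ begins where $e_i$ ends and $e_{i+1} \neq \bar{e}_i$. We write $|P| = j$, we denote the last vertex of $P$ by $t(P)$, and we extend $\ell$ and $\delta$ to paths additively. Let $\mathcal{P}_j(v)$ be the set of paths with $j$ edges that begin at $v$. It has $3 \cdot 2^{j-1}$ elements for $j \geq 1$, while $\mathcal{P}_0(v)$ consists of the trivial path at $v$.

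\begin{lem} \label{Lem: Ball}
For every vertex $v$ of $G$ and every $R \geq 0$,
\[
V_{\Gamma_0}(v,R) = 3R + \sum_{j \geq 1} \ \sum_{P \in \mathcal{P}_j(v)} \left( R - \ell(P) \right)_+ .
\]
\end{lem}

\begin{proof}
A path with $2b-2$ edges cannot remain in the forest of edges of length zero. Hence only finitely many paths have length less than $R$, and all sums below are finite.

The universal cover of $\Gamma_0$ is obtained from that of $G$ by contracting the edges of length zero. Root the universal cover of $G$ at a lift of $v$. Its edges then correspond to the nontrivial paths $P$ from $v$, each path being matched with the last edge of its lift. If $P'$ denotes $P$ without its last edge, then the part of that edge inside the ball has length
\[
\left( R - \ell(P') \right)_+ - \left( R - \ell(P) \right)_+ .
\]
Sum over $P$. The trivial path occurs three times as $P'$. Every other path occurs twice as $P'$ and once as $P$.
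\end{proof}

\begin{remark} \label{Rem: Centers}
For any point $x$ of an equilateral trivalent tree, the same count shows that the ball about $x$ has length $2R + \sum_w (R - d(x,w))_+$, where $w$ runs over all vertices. This is a convex function of $x$ on each edge, so it is largest at the vertices.
\end{remark}

\subsection{Affine Lower Bounds}

For $k \geq 0$, set
\[
M_k = \sum_{j=1}^k 3j \cdot 2^{j-1} = 3(k-1)2^k + 3, \qquad L_k^{\lambda}(R) = 3 \cdot 2^k R - \lambda M_k .
\]
Thus $M_0 = 0$, $M_1 = 3$, and $M_2 = 15$. It follows from \eqref{Eq: Model} that
\begin{equation} \label{Eq: Max}
\VV_\lambda(R) = \max_{k \geq 0} L_k^\lambda(R),
\end{equation}
and that the maximum is attained by $L_k^\lambda$ on the interval $[k\lambda, (k+1)\lambda]$. Explicitly,
\begin{equation} \label{Eq: Explicit}
\VV_\lambda\left( (k+s)\lambda \right) = 3\lambda \left( 2^k(1+s) - 1 \right), \qquad 0 \leq s \leq 1.
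\end{equation}
Define the \textbf{$k$th excess} of a vertex $v$ by
\[
Q_k(v) = \sum_{j=1}^k \ \sum_{P \in \mathcal{P}_j(v)} \delta(P),
\]
with the convention that $Q_k = 0$ for $k \leq 0$.

\begin{prop} \label{Prop: Affine}
For every vertex $v$, every $k \geq 0$, and every $R \geq 0$,
\begin{equation} \label{Eq: Affine}
V_{\Gamma_0}(v,R) \geq L_k^{\lambda_0}(R) - Q_k(v).
\end{equation}
Equality holds if and only if every path from $v$ with at most $k$ edges has length at most $R$, and every path from $v$ with more than $k$ edges has length at least $R$. If $\Gamma$ is $\lambda$-short, then
\begin{equation} \label{Eq: Affine Short}
V_{\Gamma}(v,R) \geq L_k^{\lambda}(R) - Q_k(v).
\end{equation}
\end{prop}

\begin{proof}
In Lemma~\ref{Lem: Ball}, use $t_+ \geq t$ for the terms with $j \leq k$, and $t_+ \geq 0$ for the rest. There are $3(2^k - 1)$ paths of the first kind, and their lengths add up to $\lambda_0 M_k + Q_k(v)$. This gives \eqref{Eq: Affine} and the criterion for equality. The last assertion follows from \eqref{Eq: Core} and $\lambda_0 \leq \lambda$.
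\end{proof}

\section{The Proofs of Theorem~\ref{Thm: Main} and Corollary~\ref{Cor: Systole}}
\label{Sec: Average}

\begin{lem} \label{Lem: Mean}
For every $j \geq 1$, the sum of $\delta(P)$ over all paths in $G$ with $j$ edges is zero. Consequently $\sum_v Q_k(v) = 0$ for every $k$.
\end{lem}

\begin{proof}
In a path, each oriented edge has two possible successors and two possible predecessors. So for $1 \leq i \leq j$, it is the $i$th edge of exactly $2^{j-1}$ paths with $j$ edges. The sum in question is therefore $j \cdot 2^{j} \sum_{e \in E(G)} \delta(e) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Main}]
Average \eqref{Eq: Affine} over the vertices of $G$, and then maximize over $k$. By Lemma~\ref{Lem: Mean} and \eqref{Eq: Max},
\begin{equation} \label{Eq: Averaged}
\frac{1}{2b-2} \sum_{v} V_{\Gamma_0}(v,R) \geq \VV_{\lambda_0}(R) \geq \VV_\lambda(R).
\end{equation}
Together with \eqref{Eq: Core}, this provides the point $x$. When $\Gamma = \Gamma_0$, Lemma~\ref{Lem: Model} identifies \eqref{Eq: Averaged} with \eqref{Eq: Average}.

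Now let $R = k\lambda$ with $k \geq 1$, and suppose that $V_\Gamma(x,R) \leq \VV_\lambda(R)$ for all $x$. If $\lambda_0 < \lambda$, then the term $j=1$ of \eqref{Eq: Model} makes the second inequality in \eqref{Eq: Averaged} strict, which is impossible. So $\lambda_0 = \lambda$, and in particular $\Gamma = \Gamma_0$.

Since $L_k^\lambda(R) = \VV_\lambda(R)$ and $Q_k$ has mean zero, equality must hold in \eqref{Eq: Affine} at every vertex. Every path with $k$ edges therefore has length at most $k\lambda$. By Lemma~\ref{Lem: Mean}, all of these paths have length exactly $k\lambda$.

Let $e, e', e''$ be the oriented edges leaving a vertex $w$. Choose a path with $k-1$ edges ending in $\overline{e''}$, or the trivial path at $w$ if $k=1$. It can be extended by either $e$ or $e'$, so $\ell(e) = \ell(e')$. As $G$ is connected, all of its edges have the same length, which must be $\lambda$.
\end{proof}

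\begin{proof}[Proof of Corollary~\ref{Cor: Systole}]
Take $\lambda = \ell(\Gamma)/(3b-3)$ and $R = \sys(\Gamma)/2$. Distinct lifts of a point of $\Gamma$ are at distance at least $2R$, so every open ball of radius $R$ in the universal cover projects injectively. By Theorem~\ref{Thm: Main} and \eqref{Eq: Explicit},
\[
\VV_\lambda(R) \leq \ell(\Gamma) = 3\lambda(b-1) = \VV_\lambda\left( (k+s)\lambda \right).
\]
The function $\VV_\lambda$ is strictly increasing, so $R \leq (k+s)\lambda$. The second inequality holds because $s \leq \log_2(1+s)$ on $[0,1]$.

For sharpness, give unit edge lengths to the theta graph, $K_4$, $K_{3,3}$, the Petersen graph, the Heawood graph, the Tutte--Coxeter graph, and the Tutte $12$-cage. Their Betti numbers are those listed in the statement, and their girths are $2, 3, 4, 5, 6, 8$, and $12$, respectively.
\end{proof}

\section{The Proof of Theorem~\ref{Thm: One Center}}
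\label{Sec: Center}

\subsection{Choosing the Center}

Let $A$ be the adjacency operator of $G$, given by $(Af)(v) = \sum_{P \in \mathcal{P}_1(v)} f(t(P))$. A loop contributes $2$ to the corresponding diagonal entry. The Laplacian $3 - A$ is symmetric, and its kernel consists of the constant functions because $G$ is connected. Since $Q_1$ has mean zero, there is a function $\psi$ on the vertices of $G$ with
\begin{equation} \label{Eq: Poisson}
(3 - A)\psi = Q_1 .
\end{equation}
It is unique up to an additive constant.

\begin{prop} \label{Prop: Identity}
For every vertex $v$ and every $k \geq 1$,
\[
Q_k(v) + Q_{k-1}(v) = \sum_{P \in \mathcal{P}_k(v)} \Big( \psi(v) - \psi(t(P)) \Big).
\]
\end{prop}

\begin{proof}
Fix $v$, normalize $\psi(v) = 0$, and abbreviate $Q_j = Q_j(v)$. For $j \geq 1$, put
\[
S_j = \sum_{P \in \mathcal{P}_j(v)} \psi(t(P)), \qquad
a_j = \sum_{P \in \mathcal{P}_j(v)} \delta(\text{last edge of } P),
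\]
and put $S_j = a_j = 0$ for $j \leq 0$. We must show that $Q_k + Q_{k-1} = -S_k$.

The difference $Q_j - Q_{j-1}$ is the sum of $\delta(P)$ over $\mathcal{P}_j(v)$. Each nontrivial path has two extensions by one edge, and $\delta$ vanishes on the trivial path. Hence $Q_j - Q_{j-1} = 2(Q_{j-1} - Q_{j-2}) + a_j$, or
\begin{equation} \label{Eq: Q Recursion}
Q_j - 3Q_{j-1} + 2Q_{j-2} = a_j, \qquad j \geq 0.
\end{equation}

Next, evaluate \eqref{Eq: Poisson} at $t(P)$ and sum over $P \in \mathcal{P}_j(v)$. This amounts to summing over the $j$th level of the rooted universal cover of $G$. The number $Q_1(w)$ is the sum of $\delta$ over the three oriented edges leaving $w$, so the right side gives $a_j + a_{j+1}$. On the left side, each vertex of level $j+1$ is adjacent to one vertex of level $j$, and each vertex of level $j-1$ other than the root is adjacent to two. The root contributes nothing, since $\psi(v) = 0$. Therefore
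\begin{equation} \label{Eq: S Recursion}
3S_j - 2S_{j-1} - S_{j+1} = a_j + a_{j+1}, \qquad j \geq 0.
\end{equation}

By \eqref{Eq: Q Recursion} and \eqref{Eq: S Recursion}, the sequence $u_j = Q_j + Q_{j-1} + S_j$ satisfies $u_{j+1} = 3u_j - 2u_{j-1}$ for $j \geq 0$. As $u_{-1} = u_0 = 0$, it vanishes identically.
\end{proof}

\begin{cor} \label{Cor: Minimum}
If $\psi$ attains its minimum at $x$, then $Q_k(x) + Q_{k-1}(x) \leq 0$ for all $k \geq 1$. In particular, $Q_1(x) \leq 0$.
\end{cor}

\subsection{The Estimates}

\begin{proof}[Proof of Theorem~\ref{Thm: One Center}]
Let $x$ be a vertex at which $\psi$ is minimal. Write $V(R) = V_\Gamma(x,R)$ and $L_k = L_k^\lambda$. Since $Q_0(x) = 0$ and $Q_1(x) \leq 0$, inequality \eqref{Eq: Affine Short} gives
\begin{equation} \label{Eq: First Lines}
V \geq L_0, \qquad V \geq L_1 .
\end{equation}
Averaging \eqref{Eq: Affine Short} for two consecutive indices and applying Corollary~\ref{Cor: Minimum}, we get
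\begin{equation} \label{Eq: Mean Lines}
V \geq \Lambda_k := \tfrac{1}{2}\left( L_{k-1} + L_k \right), \qquad k \geq 1.
\end{equation}

For $R \leq 2\lambda$ we have $\VV_\lambda = \max(L_0, L_1)$. At $R = k\lambda$, both $L_{k-1}$ and $L_k$ agree with $\VV_\lambda$. Part (a) follows.

For $k \geq 1$ and any $R \geq 0$, write $R = (k+s)\lambda$ with $s \in \RR$. From the identity $L_k - L_{k-1} = 3 \cdot 2^{k-1}(R - k\lambda)$ we obtain
\begin{equation} \label{Eq: Gaps}
L_k - \Lambda_k = \tfrac{3}{4} s \cdot 2^k \lambda, \qquad
L_k - \Lambda_{k+1} = \tfrac{3}{2}(1-s) \cdot 2^k \lambda .
\end{equation}
Hence, for all $R \geq 0$,
\begin{equation} \label{Eq: Shift}
V(R) \geq \tfrac{2}{3}\Lambda_k(R) + \tfrac{1}{3}\Lambda_{k+1}(R)
= L_k(R) - 2^{k-1}\lambda = L_k\left( R - \lambda/6 \right).
\end{equation}
The inequality between the outer terms also holds for $k=0$, by \eqref{Eq: First Lines}. Maximizing over $k$ proves (b).

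For $k \geq 2$ we have $2^{k-1} \leq \frac{2}{15}M_k$. Indeed, this is an equality for $k = 2$, and $M_k \geq 6 \cdot 2^k$ for $k \geq 3$. So \eqref{Eq: Shift} gives $V \geq L_k^{17\lambda/15}$ for $k \geq 2$, and \eqref{Eq: First Lines} gives the same for $k = 0, 1$. This proves (c).

In proving (d) we may assume, by (a), that $R = (k+s)\lambda$ with $k \geq 2$ and $0 \leq s \leq 1$. Then \eqref{Eq: Explicit} shows that $\VV_\lambda(R) \geq 2^k\lambda \left( \frac{9}{4} + 3s \right)$. By \eqref{Eq: Mean Lines} and \eqref{Eq: Gaps},
\[
1 - \frac{V(R)}{\VV_\lambda(R)} \leq \frac{\min\left( \frac{3}{4}s, \ \frac{3}{2}(1-s) \right)}{\frac{9}{4} + 3s}.
\]
The right side increases on $[0, 2/3]$, decreases on $[2/3, 1]$, and equals $2/17$ at $s = 2/3$.
\end{proof}

\section{The Proof of Theorem~\ref{Thm: Dichotomy}}
\label{Sec: Dichotomy}

\subsection{First Betti Number Two}

Suppose $b = 2$, and let $x$ minimize $\psi$. By \eqref{Eq: Max} and \eqref{Eq: Affine Short}, it is enough to show that $Q_k(x) \leq 0$ for every $k$. Normalize $\psi(x) = 0$. In the notation of the proof of Proposition~\ref{Prop: Identity},
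\begin{equation} \label{Eq: Alternating}
-Q_k(x) = S_k - S_{k-1} + S_{k-2} - \cdots \pm S_1 .
\end{equation}

The graph $G$ has two vertices $x$ and $y$. If they are joined by three edges, then $Q_1 = 0$. So $\psi = 0$ and every $Q_k(x)$ vanishes.

Otherwise, $x$ and $y$ are joined by one edge and each carries a loop. Then $S_j$ is $\psi(y) \geq 0$ times the number of paths in $\mathcal{P}_j(x)$ that end at $y$. Each of these paths can be extended along the loop at $y$, so $0 \leq S_1 \leq S_2 \leq \cdots$. The right side of \eqref{Eq: Alternating} is therefore nonnegative.

\subsection{Chains of Loops}

Now let $b \geq 3$. After rescaling we may take $\lambda = 1$. Put $n = 2b-2$, and let $G$ be the cubic graph with vertices $v_1, \ldots, v_n$ and the following edges:
\begin{itemize}
\item a loop at $v_1$ and a loop at $v_n$;
\item one edge between $v_i$ and $v_{i+1}$ for odd $i < n$;
\item two edges between $v_i$ and $v_{i+1}$ for even $i < n$.
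\end{itemize}

\begin{lem} \label{Lem: Eigenvalue}
The least eigenvalue $\mu$ of $A$ satisfies $-3 < \mu < -2$. A corresponding eigenvector $\phi$ has no zero entry, and its entries add up to zero.
\end{lem}

\begin{proof}
Let $J$ be the diagonal matrix with entries $(-1)^i$. The matrix $2 - JAJ$ is nonnegative and irreducible, and its largest eigenvalue is $2 - \mu$. By the Perron--Frobenius theorem, $\mu$ is simple and $\phi$ has no zero entry.

The vector equal to $1$ at $v_2$, to $-1$ at $v_3$, and to $0$ elsewhere has Rayleigh quotient $-2$. It is not a multiple of $\phi$, so $\mu < -2$. In particular, $\phi$ is orthogonal to the constants, which have eigenvalue $3$. Finally,
\[
(3 + \mu) \sum_v \phi(v)^2 = \sum_{e = uw \in E(G)} \left( \phi(u) + \phi(w) \right)^2 \geq 4\phi(v_1)^2 > 0 . \qedhere
\]
\end{proof}

Give the edge $e$ with ends $u$ and $w$ the length
\[
\ell(e) = 1 + \varepsilon \left( \phi(u) + \phi(w) \right),
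\]
where $\varepsilon > 0$ is small enough that all lengths lie in $(5/6, 7/6)$. The resulting metric graph $\Gamma$ has total length $3b - 3 + 3\varepsilon \sum_v \phi(v) = 3b-3$, and
\[
Q_1 = \varepsilon (3 + \mu)\phi .
\]
We may take $\psi = Q_1/(3 - \mu)$ in \eqref{Eq: Poisson}. Summation over the endpoints of the paths with two edges is the operator $A^2 - 3$. So Proposition~\ref{Prop: Identity} gives $Q_2 + Q_1 = (9 - \mu^2)\psi = (3 + \mu)Q_1$, that is,
\[
Q_2 = (2 + \mu) Q_1 .
\]
By Lemma~\ref{Lem: Eigenvalue}, the numbers $Q_1(v)$ and $Q_2(v)$ are nonzero and of opposite sign at every vertex $v$.

Our choice of $\varepsilon$ ensures that the criterion for equality in Proposition~\ref{Prop: Affine} is met for $(k,R) = (1, 3/2)$ and for $(k,R) = (2, 5/2)$. Thus
\[
V_\Gamma(v, 3/2) = \VV_1(3/2) - Q_1(v), \qquad V_\Gamma(v, 5/2) = \VV_1(5/2) - Q_2(v).
\]
At each vertex, the comparison with $\VV_1$ fails at one of these two radii. If $x$ is not a vertex, then $V_\Gamma(x,R) = 2R < \VV_1(R)$ for all small $R > 0$. This completes the proof of Theorem~\ref{Thm: Dichotomy}. \qed

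\begin{proof}[Proof of Theorem~\ref{Thm: Imprecise}]
Theorem~\ref{Thm: Main} with $\lambda = 1$ shows that $c = 1$ works. If $c > 1$, take a trivalent graph with all edges of length $c$. By Remark~\ref{Rem: Centers}, it has $\sup_x V_\Gamma(x,R) = \VV_c(R) < \VV_1(R)$ for $R > 1$. The assertions about a fixed center are Theorem~\ref{Thm: One Center}(c) with $\lambda = 15/17$ and Theorem~\ref{Thm: Dichotomy} with $\lambda = 1$.
\end{proof}

\subsection{A Numerical Example}

A counterexample with $b = 3$ can be checked by hand from Lemma~\ref{Lem: Ball} alone. On the chain with four vertices, give the loop at $v_1$ length $43$, the edge $v_1v_2$ length $35$, both edges $v_2v_3$ length $40$, the edge $v_3v_4$ length $45$, and the loop at $v_4$ length $37$. The total length is $240$, so the graph is $40$-short, and
\[
\VV_{40}(60) = 240, \qquad \VV_{40}(100) = 600 .
\]
Every path with three edges is longer than $100$. Table~\ref{Table: Example} lists the shorter paths and shows that each vertex falls below the model at one of the two radii.

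\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|}
\hline
$v$ & paths with one edge & paths with two edges & $V_\Gamma(v,60)$ & $V_\Gamma(v,100)$ \\
\hline \hline
$v_1$ & $35, 43, 43$ & $75, 75, 78, 78, 86, 86$ & $\mathbf{239}$ & $601$ \\
\hline
$v_2$ & $35, 40, 40$ & $78, 78, 80, 80, 85, 85$ & $245$ & $\mathbf{599}$ \\
\hline
$v_3$ & $40, 40, 45$ & $75, 75, 80, 80, 82, 82$ & $\mathbf{235}$ & $601$ \\
\hline
$v_4$ & $37, 37, 45$ & $74, 74, 82, 82, 85, 85$ & $241$ & $\mathbf{599}$ \\
\hline
\end{tabular}
\vspace{0.3cm}
\caption{Lengths of paths and of balls in the example. The bold entries are smaller than the corresponding values of $\VV_{40}$.}
\label{Table: Example}
\end{table}

\end{document}
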